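\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vK}{\check{\mathbb K}}
\newcommand{\vz}{\check z}
\newcommand{\vw}{\check w}
\newcommand{\vx}{\check x}
\newcommand{\vh}{\check h}
\newcommand{\vn}{\check n}
\newcommand{\vN}{\check N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Every OPE-Algebra is Multiply Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
This paper removes the hypothesis of multiple locality from the theory of OPE-algebras, the non-holomorphic vertex algebras of Kapustin and Orlov. Appendix \ref{biblio} compares the results with earlier work and gives the sources of the methods.

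\head{Terminology}
Vector spaces carry a parity, fields are homogeneous for it, and $\pm$ stands for the Koszul sign. A statement is cited by the number of the subsection that contains it.

\head{Notation}
The ground field $\K$ has characteristic zero, and $\N=\{0,1,\dots\}$. A check marks a pair: $\vz=(z,\bar z)$, $\vh=(h,\bar h)$, $\vz^{\vh}=z^h\bar z^{\bar h}$. We put $\vK=\{\vh\in\K^2\mid h-\bar h\in\Z\}$. A subset of $\K$ is {\bf bounded} if it lies in $A+\N$ for some finite set $A$. A {\bf vertex polynomial} is a finite linear combination of monomials with exponents in $\K$. A {\bf vertex series} is a finite sum of such monomials times power series.

\section{Introduction}

\head{Summary}
Section \ref{overview} describes the problem. Section \ref{defs} recalls the definitions, section \ref{results} states the theorems, and section \ref{idea} outlines their proof.

\subsection{Overview}\label{overview}

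The first main result of Rosellen's thesis \cite{R1} says that the state-field correspondence of an OPE-algebra is an isomorphism onto the algebra of its fields, provided that the OPE-algebra is multiply local. The axioms only demand locality of pairs of fields, whereas multiple locality demands a joint expansion for any finite number of them. The thesis leaves open whether the first property implies the second, and whether products of fields preserve locality (Dong's lemma). The sequel \cite{R2} keeps the hypothesis. It uses a stronger one, uniform locality, to show that an OPE-algebra is a module over itself. We know of no later work that removes either hypothesis.

We prove three results. First, every OPE-algebra is multiply local, and even uniformly local. Second, Dong's lemma has a converse: a set of pairwise local statistical fields is multiply local as soon as the products of any two of them are local to any third. Third, the existence theorem becomes a necessary and sufficient criterion that involves only three generators at a time.

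We do not decide whether Dong's lemma holds for arbitrary pairwise local fields outside an OPE-algebra. The second result shows that, for statistical fields, this question is equivalent to the one about multiple locality.

\subsection{Local and Multiply Local Fields}\label{defs}

We recall the notions from \cite{R1,R2} that we need.

\medskip
A formal series $c(\vz_1,\dots,\vz_r)$ of operators on a vector space $E$ is a {\bf field} if $cv$ is a vertex series for each $v\in E$. It is {\bf statistical} if the exponents of each $\vz_i$ lie in $\vK$.

The power $(\vz-\vw)^{\vh}$ is expanded in non-negative powers of $w,\bar w$. For $\vh\in\vK$ put $(\vz-\vw)^{\vh}_{w>z}=(-1)^{h-\bar h}(\vw-\vz)^{\vh}$. Fields $a(\vz)$ and $b(\vz)$ are {\bf local} if there are fields $c^h$ with
\begin{equation}\label{ope}
a(\vz)b(\vw)=\sum_{\vh\in H}\frac{c^h(\vz,\vw)}{(\vz-\vw)^{\vh}},\qquad
\pm\, b(\vw)a(\vz)=\sum_{\vh\in H}\frac{c^h(\vz,\vw)}{(\vz-\vw)^{\vh}_{w>z}} .
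\end{equation}
Here $H\subset\vK$ is a finite set of {\bf pole orders}, which we always take pairwise incongruent modulo $\Z^2$. The {\bf products} of $a$ and $b$ are the fields defined by
\begin{equation}\label{prod}
\sum_{\vn}\,a(\vw)_{(\vn)}b(\vw)\;\vx^{-\vn-1}=\sum_{\vh\in H}\vx^{-\vh}\,c^h(\vw+\vx,\vw),
\end{equation}
where the right-hand side is expanded in $\vx$.

Let $\sigma$ be an order of $1,\dots,r$. For $i<j$, let $(\vz_i-\vz_j)^{\vh}_\sigma$ be $(\vz_i-\vz_j)^{\vh}$ if $i$ precedes $j$, and $(\vz_i-\vz_j)^{\vh}_{z_j>z_i}$ otherwise. Fields $a^1,\dots,a^r$ are {\bf multiply local} if there are finite sets $H_{ij}\subset\vK$ and fields $c^\alpha$, the {\bf numerators}, such that for all $\sigma$
\begin{equation}\label{mult}
\pm\, a^{\sigma1}(\vz_{\sigma1})\cdots a^{\sigma r}(\vz_{\sigma r})
=\sum_{\check\alpha\in\prod H_{ij}}\frac{c^\alpha(\vz_1,\dots,\vz_r)}{\prod_{i<j}(\vz_i-\vz_j)_\sigma^{\check\alpha_{ij}}}.
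\end{equation}
A set of fields is multiply local if each finite family in it is.

An {\bf OPE-algebra} is a vector space $V$ with an even linear map $Y:a\mapsto a(\vz)=\sum a_{(\vn)}\vz^{-\vn-1}$ to pairwise local fields on $V$, an even vector $1$, and even operators $T,\bar T$ that annihilate $1$. The fields must be {\bf translation covariant}: $[T,a(\vz)]=\partial_za(\vz)$ and $[\bar T,a(\vz)]=\partial_{\bar z}a(\vz)$. They must be {\bf creative}, which means that $a(\vz)1$ is a power series, and the constant term of this series must be $a$. The OPE-algebra is {\bf uniformly local} if \eqref{mult} holds for all finite families of its fields, with $H_{ij}$ depending only on the pair $a^i,a^j$ and with all $c^\alpha1$ power series.

\subsection{The Main Results}\label{results}

We state one theorem about arbitrary sets of fields and one about OPE-algebras.

\begin{st}{Locality Theorem}
For a set $\cS$ of pairwise local statistical fields on a vector space $E$, the following are equivalent:
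\begin{enumerate}
\item[\rm(i)] $\cS$ is multiply local;
\item[\rm(ii)] any three fields of $\cS$ are multiply local;
\item[\rm(iii)] $a(\vz)_{(\vn)}b(\vz)$ is local to $c(\vz)$ for all $a,b,c\in\cS$ and all $\vn$.
\end{enumerate}
In this case \eqref{mult} holds with $H_{ij}$ any set of pole orders of the pair $a^i,a^j$, and the numerators obey the following bound.
\begin{enumerate}
\item[\rm(B)] Let $v\in E$ and let $A\subset\K$ be finite. If the exponents of $z$ in $a^i(\vz)v$ lie in $A+\N$, then so do the exponents of $z_i$ in $c^\alpha v$. The same holds for $\bar z_i$.
\end{enumerate}
\end{st}

In particular, any space of pairwise local statistical fields that is closed under products is multiply local.

\begin{st}{Main Theorem}
Every OPE-algebra $V$ is multiply local and uniformly local. Its space of fields $Y(V)$ is closed under the products \eqref{prod}, and $Y:V\to Y(V)$ is an isomorphism of OPE-algebras.
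\end{st}

No gradation, conformal vector, finiteness condition or convergence is assumed.

\subsection{The Idea of the Proof}\label{idea}

The hard case is that of three fields. Their six ordered products are formal series at the corners of a hexagon of curves in the moduli space $\overline M_{0,5}$. Along each curve, \eqref{ope} splits these series according to their exponents modulo $\Z$. The task is to show that the splittings along two adjacent curves commute. There is no differential equation whose monodromy could be used.

Instead we tie the anti-holomorphic variables to the holomorphic ones by an involution $\pi$ of $\overline M_{0,5}$. Over $\mathbb C$, this confines $z_2$ to a complexified circle. On it the series and all their derivatives become rational in $z_2$, up to a product of powers. We carry this rationality from $z_3=0$ to $z_1=0$, apply a projection there, and carry it back. This gives the commutation. Condition (iii) enters because $\pi$ moves one curve of the hexagon to the curve $z_1=z_2$.

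\section{Elementary Series}

\head{Summary}
In section \ref{indep} we introduce elementary functions. In section \ref{crit} we reduce multiple locality to a property of scalar series. In section \ref{slices} we collect some linear algebra.

\head{Conventions}
We assume that $\K$ is algebraically closed. This is harmless, because the hypotheses survive extension of scalars, and \eqref{mult} descends if we apply a linear retraction onto $\K$ to its coefficients. We extend $n\mapsto(-1)^n$ to a homomorphism $c\mapsto(-1)^c$ from $\K$ to $\K^\times$.

\subsection{Elementary Functions}\label{indep}

We show that an elementary function is determined by any one of its expansions.

\medskip
Adjoin to $\K[z_1,\dots,z_r]$ symbols $l^c$, where $c\in\K$ and $l$ is one of the linear forms $z_i$ and $z_i-z_j$ ($i<j$). Impose $l^0=1$, $l^1=l$ and $l^cl^{c'}=l^{c+c'}$. The resulting algebra $\cE_r$ consists of the {\bf elementary functions}. We write $\Delta^\alpha=\prod_{i<j}(z_i-z_j)^{\alpha_{ij}}$.

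An order $\sigma$ defines an {\bf expansion} $g\mapsto g_\sigma$. It replaces $(z_i-z_j)^c$ by its binomial series in $z_j$ if $i$ precedes $j$. Otherwise it replaces it by $(-1)^c$ times the binomial series of $(z_j-z_i)^c$ in $z_i$. Expansions of elementary functions are called elementary series. For the anti-holomorphic copy $\bar\cE_r$ we use $(-1)^{-c}$ in place of $(-1)^c$. This agrees with section \ref{defs}.

\begin{st}{Lemma}
Let $\alpha$ run through finitely many families that are pairwise incongruent modulo $\Z$. If $C^\alpha$ are vector-valued vertex series with $\sum_\alpha C^\alpha\Delta^\alpha_\sigma=0$, then all $C^\alpha$ vanish. The same holds with both sets of variables. In particular, expansion is injective on $\cE_r$ and on $\cE_r\otimes\bar\cE_r$.
\end{st}

\begin{pf}
Write $\Delta^\alpha_\sigma$ as a monomial times $\delta_\alpha=\prod(1-z_q/z_p)^{\alpha_{pq}}$, where $p$ precedes $q$ and $\alpha_{qp}=\alpha_{pq}$. Apply a linear form, take the part of one total degree, and restrict to one class of exponents modulo $\Z^r$. It then suffices to show that the $\delta_\alpha$ are linearly independent over $\K(z_1,\dots,z_r)$.

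Let $\sum t_\alpha=0$ be a shortest relation, with $t_\alpha$ a non-zero rational multiple of $\delta_\alpha$. Then $dt_\alpha=\omega_\alpha t_\alpha$ with rational $1$-forms $\omega_\alpha$. The relation $\sum_\alpha(\omega_\alpha-\omega_\beta)t_\alpha=0$ is shorter, so all $\omega_\alpha$ coincide. But the residue of $\omega_\alpha$ along $z_i=z_j$ is $\alpha_{ij}$ modulo $\Z$, a contradiction. For two sets of variables, apply this twice.
\end{pf}

\subsection{A Criterion for Multiple Locality}\label{crit}

We show that a family is multiply local if its correlators are elementary, and that the pole orders and the bound (B) then come for free.

\medskip
Let $a^1,\dots,a^r$ be pairwise local fields on $E$ with sets of pole orders $H_{ij}$. Choose $v\in E$, a linear form $\phi$ on $E$, and $\vN\in\K^2$. Let $F_\sigma$ be the part of
$$\pm\,\phi\big(a^{\sigma1}(\vz_{\sigma1})\cdots a^{\sigma r}(\vz_{\sigma r})v\big)$$
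of degree $N$ in the $z_i$ and degree $\bar N$ in the $\bar z_i$. We call $(F_\sigma)$ a {\bf correlator}. The coefficient in $F_\sigma$ of a monomial in the $\bar z_i$ is a {\bf holomorphic slice}. Anti-holomorphic slices are defined likewise.

\begin{st}{Proposition}
Suppose that in every correlator some $F_\sigma$ is the expansion of an element of $\cE_r\otimes\bar\cE_r$. Then \eqref{mult} holds with the given sets $H_{ij}$, and the numerators satisfy {\rm(B)}. This applies to every multiply local family, and so to every local pair.
\end{st}

\begin{pf}
(a) Fix a correlator, and let $G_\sigma=F_\sigma$ for one $\sigma$. Let $i,j$ be neighbours in $\sigma$, and let $\tau$ arise by exchanging them. A {\bf row} of a series is the coefficient of a monomial in the variables other than $\vz_i,\vz_j$.

All linear forms except $z_i-z_j$ have the same expansions for $\sigma$ and $\tau$. Fixing a row bounds the powers of the ratios $z_q/z_p$ with $\{p,q\}\ne\{i,j\}$ that can contribute to it. Hence a product of powers of these other forms has vertex polynomials as rows, and a row of a product of elementary series is a finite sum of products of rows.

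So corresponding rows of $G_\sigma$ and $G_\tau$ are the two expansions of one elementary function of $\vz_i,\vz_j$. By \eqref{ope} the same is true of $F_\sigma$ and $F_\tau$, and there the function is a sum of vertex polynomials times $(\vz_i-\vz_j)^{-\vh}$ with $\vh\in H_{ij}$. Lemma \ref{indep} gives $G_\tau=F_\tau$. It also shows that the exponents of $\vz_i-\vz_j$ in $G$ lie in $-H_{ij}+\Z^2$. By induction this holds for all orders and all pairs.

(b) Since $H_{ij}\subset\vK$, its elements are incongruent modulo $\Z$ in each component separately. Thus in $G$ the holomorphic and the anti-holomorphic exponents of the differences determine each other modulo $\Z$. We can therefore write $G=\sum_kg_k\otimes\bar g_k$ with linearly independent $\bar g_k$ and $g_k=q_k\Delta^{-\alpha}$. Here $\check\alpha\in\prod H_{ij}$ depends on $k$, and $q_k$ is a vertex polynomial divided by a product of differences. For every $\sigma$, the series $(g_k)_\sigma$ is then a linear combination of holomorphic slices of $F_\sigma$.

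If $i,j$ are neighbours in $\sigma$, the rows of $(g_k)_\sigma$ are consequently sums of vertex polynomials times $(z_i-z_j)_\sigma^{-h}$, $\vh\in H_{ij}$. By Lemma \ref{indep} only $h=\alpha_{ij}$ contributes. So the rows of $(q_k)_\sigma$ are vertex polynomials, and $q_k$ has no pole along $z_i=z_j$. As $i,j$ are arbitrary, $q_k$ is a vertex polynomial.

If $i$ is last in $\sigma$, then $\Delta^\alpha_\sigma$ is a power series in $z_i$. So the exponents of $z_i$ in $q_k=(g_k)_\sigma\Delta_\sigma^\alpha$ lie in the set $A+\N$ of (B). The same reasoning applies to the $\bar z_i$.

(c) We have obtained $G=\sum_\alpha Q^\alpha\Delta^{-\alpha}\bar\Delta^{-\bar\alpha}$ with homogeneous vertex polynomials $Q^\alpha$ that obey (B). For given $v$ and $\vN$, the tuple $(Q^\alpha)$ lies in a finite-dimensional space independent of $\phi$, on which $(Q^\alpha)\mapsto F_\sigma$ is injective. Each coefficient of $Q^\alpha$ is thus a fixed linear combination of coefficients of $F_\sigma$. Hence it is the value of $\phi$ on a vector of $E$. Summing over $\vN$ gives vertex series $c^\alpha v$ that satisfy \eqref{mult} and (B). They are linear in $v$ by Lemma \ref{indep}.
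\end{pf}

If the fields are statistical, then so are the numerators. Indeed, the terms in which some $\vz_i$ has an exponent outside $\vK$ contribute zero to \eqref{mult}, so they vanish by Lemma \ref{indep}. Products of local statistical fields are therefore statistical.

\subsection{Spaces of Slices}\label{slices}

We describe how spans of slices behave under re-expansion.

\medskip
A {\bf coordinate space} is a product $L=\K^\Omega$, with $\Omega$ countable and with the product of the discrete topologies. It is dual to the space of its continuous linear forms, which are the finite combinations of coordinates. By this duality, closed subspaces have topological bases, and a continuous linear injection is a closed embedding with surjective transpose.

For $F\in L\hot\bar L=\K^{\Omega\times\bar\Omega}$, let $U(F)\subset L$ be the span of the slices of $F$, and let $W(F)$ be its closure. Define $\bar U(F)\subset\bar W(F)\subset\bar L$ in the same way.

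\begin{st}{Lemma}
{\rm(i)} If $\iota$ and $\bar\iota$ are continuous linear injections of coordinate spaces, then $\iota$ maps $U(F)$ and $W(F)$ isomorphically onto the corresponding spaces of $(\iota\otimes\bar\iota)F$.

{\rm(ii)} If $L=\bigoplus L_\ell$ and $\bar L=\bigoplus\bar L_\ell$ are finite direct sums of closed subspaces and $F\in\sum_\ell L_\ell\hot\bar L_\ell$, then $U(F)$ and $W(F)$ are graded.

{\rm(iii)} If $(f_k)$ is a topological basis of $W(F)$, then $F=\sum f_k\otimes\bar f_k$ with linearly independent $\bar f_k\in\bar U(F)$. If the basis is homogeneous in the situation of {\rm(ii)}, then $f_k\in L_\ell$ implies $\bar f_k\in\bar L_\ell$.
\end{st}

\begin{pf}
The space $U(F)$ consists of the elements $(1\otimes\lambda)F$, where $\lambda$ is a continuous linear form on $\bar L$. This gives (i) and (ii). In (iii), let $\bar f_k=(f_k^*\otimes1)F$, where $f_k^*$ is the $k$-th coordinate on $W(F)$. These elements are independent because a continuous linear form on $W(F)$ that kills all slices is zero.
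\end{pf}

\section{Three Fields}\label{three}

\head{Summary}
In sections \ref{chain} and \ref{rigid} we study formal functions along a chain of five curves. In sections \ref{hol} and \ref{antihol} we continue the slices of a correlator along this chain. In section \ref{jets} we restrict to the diagonal. In section \ref{conv} we prove the converse of Dong's lemma.

\head{Conventions}
The fields $a^1,a^2,a^3$ are statistical and pairwise local, and {\it every product $a^1(\vz)_{(\vn)}a^2(\vz)$ is local to $a^3(\vz)$}. We fix a correlator $(F_\sigma)$. It vanishes unless $\vN\in\vK$. We divide it by $\vz_1^{\vN}$, so that it has degree zero, and we put $\xi=z_2/z_1$ and $u=z_3/z_1$.

\subsection{Formal Functions along a Chain}\label{chain}

We set up rings of formal functions along boundary curves of $\overline M_{0,5}$. Only their explicit description is used.

\medskip
Regard $\xi,u$ as coordinates on the space of configurations of the five points $0,z_1,z_2,z_3,\infty$. Let $D_{pq}$ be the boundary curve on which the points $p$ and $q$ collide. Each curve has three {\bf neighbours}, which it meets in its {\bf corners}.

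Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. For $D=D_{k0}$ put $(s,t)=(z_k/z_j,z_k/z_i)$. For $D=D_{k\infty}$ put $(s,t)=(z_i/z_k,z_j/z_k)$. Then $D$ is the exceptional curve over $s=t=0$, and its neighbours are the strict transforms of $s=0$, $t=0$ and $s=t$. Note that $s-t$ is a monomial times $z_i-z_j$.

Let $\cO_D$ be the ring of finite sums of terms
$$s^\alpha t^\beta(s-t)^\gamma\,p(s,t),\qquad p\in\K[[s,t]].$$
It is graded by the {\bf label} $\ell=(\alpha,\beta,\gamma)$ modulo $\Z$. We write $\ell(D')$ for the entry that belongs to a neighbour $D'$, and $\ell(D)=\alpha+\beta+\gamma$. A {\bf lattice} is a finite sum of subspaces $s^\alpha t^\beta(s-t)^\gamma\K[[s,t]]$ with distinct labels. It is a coordinate space.

Two corners of $D$ correspond to the orders $\sigma$ in which $k$ is last (for $D_{k0}$) or first (for $D_{k\infty}$). There we expand by replacing $(z_i-z_j)^\gamma$ with $(z_i-z_j)^\gamma_\sigma$. At the third corner we put $z_i=z_j(1+y)$ and expand in $y$. Each expansion is a vertex series in the local coordinates of the corner. It is continuous on lattices, and injective by Lemma \ref{indep}. For an element with label $\ell$, the exponents along the two curves through the corner $D\cap D'$ lie in $\ell(D)$ and $\ell(D')$.

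We use the following chain.
$$
\begin{array}{l|l|l}
\text{curve}&(s,t)&\text{neighbours at }s=0,\ t=0,\ s=t\\ \hline
C_1=D_{1\infty}&(\xi,\,u)&D_{20},\ C_2,\ D_{23}\\
C_2=D_{30}&(u/\xi,\,u)&C_3,\ C_1,\ D_{12}\\
C_3=D_{2\infty}&(1/\xi,\,u/\xi)&C_4,\ C_2,\ D_{13}\\
C_4=D_{10}&(1/u,\,1/\xi)&C_5,\ C_3,\ D_{23}\\
C_5=D_{3\infty}&(1/u,\,\xi/u)&C_4,\ D_{20},\ D_{12}
\end{array}
$$
The corners $C_i\cap C_{i+1}$ correspond to the orders $123$, $213$, $231$, $321$.

On $C_3$ we also need the larger ring $\cO^+$ of vertex series in $1/\xi$ with coefficients in $\K[u^\K,(1-u)^\K]$. Its elements are expanded at the corners $213$ and $231$ coefficient by coefficient. These expansions are injective as well.

\head{Definition}
A {\bf chain function} is a tuple $(f_1,\dots,f_5)$, with $f_3\in\cO^+$ and $f_i\in\cO_{C_i}$ for $i\ne3$, such that $f_i$ and $f_{i+1}$ have the same expansion at their common corner.

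\medskip
A chain function is determined by any one component. Chain functions form an algebra that is stable under $\xi\partial_\xi$ and $u\partial_u$. It contains the elementary functions of degree zero.

\subsection{Rigidity along a Fibre}\label{rigid}

We show that a formal function with fixed exponents on both components of a fibre is elementary.

\medskip
The fibres of $u$ over $0$ and $\infty$ are $C_1\cup C_2$ and $C_4\cup C_5$. The curves $D_{20},D_{23},D_{12},D_{2\infty}$, on which $\xi=0,u,1,\infty$, are the four {\bf sections}. Each $C_i$ with $i\neq 3$ meets exactly two of them. Let $\epsilon$ assign a class in $\K/\Z$ to each section. An element of $\cO_{C_i}$, $i\ne3$, has {\bf type $\epsilon$} if all its labels agree with $\epsilon$ on these two sections.

\begin{st}{Lemma}
Let $f_1\in\cO_{C_1}$, $f_2\in\cO_{C_2}$ and $f_3\in\cO^+$ have matching expansions at the corners $123$ and $213$. If $f_1$ and $f_2$ have type $\epsilon$, then all three come from one elementary function
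$$m\sum_{n=0}^M\xi^nk_n(u),\qquad m=\xi^a(\xi-u)^b(\xi-1)^c,$$
whose exponents along the sections are $\epsilon$. We can choose $m$ and $M$ to depend only on $\epsilon$ and on lattices that contain $f_1$ and $f_2$.
\end{st}

\begin{pf}
We may assume $f_1\neq0$. For a label on $C_1$, the values of $\epsilon$ on $D_{20},D_{23}$ add up to $\ell(C_1)-\ell(C_2)$. For a label on $C_2$, the other two values add up to $\ell(C_2)-\ell(C_1)$. These differences can be read off at the corner $123$, so the four values add up to zero.

Hence we can choose $m$ with exponents $\epsilon$ along all four sections. After lowering $a,b,c$ by large integers we have
$$f_1/m\in\sum_\beta u^\beta\,\K[[\xi,u]],\qquad f_2/m\in\xi^M\sum_\beta u^\beta\,\K[[u/\xi,u]]$$
for some $M\in\N$, with finite sums. So only the powers $\xi^0,\dots,\xi^M$ occur in the common expansion at the corner $123$. As $f_2/m$ involves no powers of $\xi-1$, it has the same expansion at the corner $213$. Thus only these powers of $\xi$ occur in $f_3/m$. Their coefficients lie in $\K[u^\K,(1-u)^\K]$ by the definition of $\cO^+$.
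\end{pf}

The lemma remains valid after any permutation of $z_1,z_2,z_3$. Exchanging $z_1$ and $z_3$ reverses the chain and permutes the sections. This gives the following.

\begin{st}{Corollary}
A chain function has type $\epsilon$ on $C_1$ and $C_2$ if and only if it has type $\epsilon$ on $C_4$ and $C_5$.
\end{st}

\subsection{Continuation of the Holomorphic Slices}\label{hol}

We show that the holomorphic slices are chain functions. Here pairwise locality suffices.

\begin{st}{Lemma}
For $D=D_{k0}$ or $D_{k\infty}$ there are lattices $L=\bigoplus L_\ell$ and $\bar L=\bigoplus\bar L_\ell$, in the holomorphic and anti-holomorphic variables, and an element $F_D\in\sum_\ell L_\ell\hot\bar L_\ell$, whose expansions at the two corners $\sigma$ of $D$ are the series $F_\sigma$.
\end{st}

\begin{pf}
Let $c^h$ be the numerators of $a^i,a^j$. For $D_{k\infty}$ and $D_{k0}$, respectively, we obtain $F_D$ from
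$$\sum_{\vh}\frac{a^k(\vz_k)\,c^h(\vz_i,\vz_j)v}{(\vz_i-\vz_j)^{\vh}}
\qquad\text{and}\qquad
\sum_{\vh}\frac{c^h(\vz_i,\vz_j)\,a^k(\vz_k)v}{(\vz_i-\vz_j)^{\vh}}$$
by applying $\pm\phi$, taking the part of degree $\vN$, and dividing by $\vz_1^{\vN}$. We must check that each numerator becomes a vertex series in $\check s,\check t$. In the first case this holds because $c^h$ is a field.

In the second case, the holomorphic degrees that occur in $a^i(\vz_i)a^k(\vz_k)v$ form a bounded set, by \eqref{ope}. Apply (B) for the pair $a^i,a^j$ to the coefficients of $a^k(\vz_k)v$. It shows that the degree of the numerator in $z_i,z_k$ is bounded too. The total degree is fixed, so the exponent of $1/z_j$, which is that of $s$, is bounded. The same argument applies to $t$, $\bar s$ and $\bar t$.

Finally, the holomorphic and anti-holomorphic labels agree because all exponents lie in $\vK$.
\end{pf}

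Put $W=W(F_{123})$. Lemma \ref{slices} identifies $W$, corner by corner, with each of the spaces $W(F_{C_i})$. So the elements of $W$ are chain functions whose components lie in fixed lattices. Moreover $W$ carries five gradations, one by the labels of each $C_i$. At this point we do not know that they commute.

\subsection{Continuation of the Anti-Holomorphic Slices}\label{antihol}

We show that the anti-holomorphic slices become chain functions after an involution. This is the only place where the hypothesis on products is used.

\medskip
Let $\pi$ be the involution
$$\pi(\xi,u)=\Big(\frac{u-\xi}{1-\xi},\,u\Big).$$
It exchanges the points $z_1$ and $\infty$, and also $0$ and $z_3$. It takes $C_1,\dots,C_5$ to
\begin{equation}\label{chain2}
D_{1\infty},\quad D_{30},\quad D_{12},\quad D_{3\infty},\quad D_{10}.
\end{equation}
For $i\neq 3$, it exchanges the two sections that meet $C_i$ when $i=1,2$, and it exchanges $C_4$ with $C_5$. The coordinates $(s,t)$ of $\pi C_i$ pull back, in terms of those of $C_i$, to
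$$\Big(\frac{t-s}{1-s},\,t\Big)\ \ (i=1,2),\qquad\Big(s,\,\frac{s-t}{1-t}\Big)\ \ (i=4,5).$$
On $D_{12}$ we use $y=(z_1-z_2)/z_2$ and $x=z_3/z_2$. Let $\cO^+_{12}$ be the ring of vertex series in $y$ with coefficients in $\K[x^\K,(1-x)^\K]$. With $\eta=1/\xi$ we have
$$\pi^*y=-\frac{(1-u)\eta}{1-u\eta},\qquad\pi^*x=\frac{u(1-\eta)}{1-u\eta},\qquad\pi^*(1-x)=\frac{1-u}{1-u\eta}.$$

Substitution thus defines isomorphisms $\pi^*:\cO_{\pi C_i}\to\cO_{C_i}$ for $i\ne3$, and $\pi^*:\cO^+_{12}\to\cO^+$. It does the same for the rings of vertex series at the corners. Non-integral powers of units are defined by the binomial series and $(-1)^c$. These maps take lattices to lattices and a label $\ell$ to $\ell\circ\pi$. They commute with the expansions up to a non-zero constant on each homogeneous component. We apply $\pi^*$ to anti-holomorphic series after removing the bars from their variables.

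\begin{st}{Proposition}
For $\bar f\in\bar U(F_{123})$, the series $\pi^*\bar f$ is the expansion of a chain function $f'$. Its components on $C_i$, $i\ne3$, lie in lattices independent of $\bar f$. The exponents of $1/\xi$ in its component on $C_3$ lie in a bounded set independent of $\bar f$. If $\bar f$ has label $\ell$ on $C_i$, where $i=1$ or $2$, then $f'$ has label $\ell\circ\pi$ there.
\end{st}

\begin{pf}
It suffices to continue $\bar f$ along the curves \eqref{chain2} when each expansion is modified by arbitrary non-zero constants on the homogeneous components. For $D\ne D_{12}$ the spaces $\bar U(F_D)$ and $\bar W(F_D)$ are graded. So their images at a corner do not depend on these constants.

Let $\Phi$ be the expansion of $F_{D_{30}}$ at $D_{30}\cap D_{12}$. Let $\Phi'$ be that of $F_{D_{3\infty}}$ at $D_{3\infty}\cap D_{12}$. By Lemma \ref{slices}, $\bar f$ continues to elements of $\bar U(F_D)$ for $D=D_{1\infty},D_{30}$, and so to an element of $\bar U(\Phi)$. Again by Lemma \ref{slices}, each element of $\bar W(\Phi')$ continues to elements of $\bar W(F_D)$ for $D=D_{3\infty},D_{10}$. It remains to cross $D_{12}$.

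By \eqref{prod}, the series $\Phi$ and $\Phi'$ come from
$$\sum_{\vn}\frac{\big(a^1{}_{(\vn)}a^2\big)(\vz_2)\,a^3(\vz_3)v}{(\vz_1-\vz_2)^{\vn+1}}
\qquad\text{and}\qquad
\pm\sum_{\vn}\frac{a^3(\vz_3)\,\big(a^1{}_{(\vn)}a^2\big)(\vz_2)v}{(\vz_1-\vz_2)^{\vn+1}}.$$
By hypothesis, the coefficients of a power of $\check y$ in $\Phi$ and $\Phi'$ are therefore the expansions at $\vx=0$ and $\vx=\infty$ of one elementary function of $\vx$. The exponents of $\check y$, $\vx$ and $1-\vx$ all lie in $\vK$, and those of $\bar y$ form a bounded set. Hence each anti-holomorphic slice $\psi$ of $\Phi$ is the expansion of an element of $\cO^+_{12}$. Let $\psi'$ be the expansion of this element at $\bar x=\infty$. We claim that $\psi'\in\bar W(\Phi')$.

Keep only the power of $y$ to which $\psi$ belongs, and truncate to finitely many powers of $\bar y$. What remains of $\Phi$ and $\Phi'$ are the two expansions of a finite sum $\sum_\nu\varphi_\nu(x)\,\psi_\nu(\bar x,\bar y)$. We can choose the $\varphi_\nu$ linearly independent. As the exponents lie in $\vK$, we can at the same time choose each $\psi_\nu$ homogeneous for the exponents of $\bar y$, $\bar x$, $1-\bar x$ modulo $\Z$. At either corner the truncated slices then span the same space as the expansions of the $\psi_\nu$, whatever the constants are. So every truncation of $\psi'$ is the truncation of an element of $\bar U(\Phi')$. This proves the claim.
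\end{pf}

\subsection{Jets along the Diagonal}\label{jets}

We extend Corollary \ref{rigid} to series in two sets of variables.

\medskip
A {\bf kernel} is a sum $\Xi=\sum_kf_k\otimes f'_k$, where $f_k\in W$ tends to zero and the $f'_k$ are chain functions from Proposition \ref{antihol}. For $i\ne3$ it defines an element $\Xi_i\in L\hot L'$ for suitable lattices $L,L'$ on $C_i$. We denote its homogeneous components by $\Xi_i^{\ell,\ell'}$. We say that $\Xi$ has {\bf type $\epsilon$} on $C_i$ if $\Xi_i^{\ell,\ell'}=0$ unless $\ell+\ell'$ agrees with $\epsilon$ on the two sections that meet $C_i$.

The {\bf jets} of $\Xi$ are
$$J^{p,q}\,\Xi=\sum_kf_k\cdot(\xi\partial_\xi)^p(u\partial_u)^qf'_k\qquad(p,q\in\N).$$
Along each $C_i$, the order of $f_k$ tends to infinity while that of $f'_k$ stays bounded. So these sums converge in $\cO_{C_i}$ for $i\ne3$ and in $\cO^+$, and they commute with the expansions. Thus the jets are chain functions.

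\begin{st}{Lemma}
A kernel has type $\epsilon$ on $C_1$ and $C_2$ if and only if it has type $\epsilon$ on $C_4$ and $C_5$.
\end{st}

\begin{pf}
By Corollary \ref{rigid} it suffices to show that $\Xi$ has type $\epsilon$ on $C_i$ if and only if all its jets do. The component with label $\lambda$ of $J^{p,q}\,\Xi$ is the corresponding jet of $\Theta=\sum_{\ell+\ell'=\lambda}\Xi_i^{\ell,\ell'}$. So we must show that $\Theta=0$ if all its jets vanish.

Expand at a corner of the chain:
$$\Theta=\sum c_{\mu,\nu}\;\xi^{\mu_1}u^{\mu_2}\otimes\xi^{\nu_1}u^{\nu_2}.$$
This is a vertex series in the local coordinates of the corner, which are monomials in $\xi,u$. Hence only finitely many terms have a given value of $\mu+\nu$. The vanishing of the jets says that $\sum c_{\mu,\nu}\,\nu_1^p\nu_2^q=0$ for all $p,q$, where the sum runs over these terms. By interpolation all $c_{\mu,\nu}$ vanish. As expansion is injective, $\Theta=0$.
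\end{pf}

\subsection{The Converse of Dong's Lemma}\label{conv}

We show that two adjacent gradations of $W$ commute, and deduce multiple locality.

\begin{st}{Lemma}
The gradations of $W$ by the labels of $C_2$ and of $C_3$ commute.
\end{st}

\begin{pf}
Write $F_{123}=\sum f_k\otimes\bar f_k$ as in Lemma \ref{slices}\,(iii), with a basis that is homogeneous on $C_2$. Fix $e\in\K/\Z$. Let $\Xi$ be the kernel $\sum f_k\otimes\pi^*\bar f_k$, summed over those $k$ for which the label $\ell$ of $f_k$ satisfies $\ell(C_2)-\ell(C_1)=e$. Let $\epsilon$ be $e$ on $D_{12},D_{2\infty}$ and $-e$ on $D_{20},D_{23}$.

On $C_2$, the labels that occur in $\Xi$ are pairs $(\ell,\ell\circ\pi)$. On both sections that meet $C_2$, the sum $\ell+\ell\circ\pi$ has the value
$$\ell(D_{12})+\ell(D_{2\infty})=\ell(C_2)-\ell(C_1)=e.$$
The condition that defines $\Xi$ can be read off at the corner $123$. So we obtain the same kernel from a basis that is homogeneous on $C_1$. On the sections that meet $C_1$ the sum is then $\ell(C_1)-\ell(C_2)=-e$. Thus $\Xi$ has type $\epsilon$ on $C_1$ and $C_2$. By Lemma \ref{jets} it has type $\epsilon$ on $C_4$ and $C_5$.

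Let $P$ be the projection of $W$ onto the part whose exponent along $C_4$ lies in a given class modulo $\Z$. This exponent can be read off at the corners $231$ and $321$. So $P$ is a sum of homogeneous projections for each of the gradations of $C_3$, $C_4$ and $C_5$. It follows that $(P\otimes1)\Xi$ is a kernel, and that its components on $C_4$ and $C_5$ are among those of $\Xi$. Hence it has type $\epsilon$ there. By Lemma \ref{jets} it has type $\epsilon$ on $C_2$.

The $\pi^*\bar f_k$ are linearly independent and homogeneous on $C_2$. So if $f_k$ occurs in $\Xi$ with label $\ell$, then every label $\lambda$ of $Pf_k$ on $C_2$ satisfies
$$\lambda+\ell\circ\pi=\epsilon=\ell+\ell\circ\pi\qquad\text{on }D_{12}\text{ and }D_{2\infty}.$$
We also have $\lambda(C_2)=\ell(C_2)$, because $P$ and the exponent along $C_2$ are both defined by the gradation of $C_3$. Therefore $\lambda=\ell$. Since $e$ was arbitrary and $P$ is continuous, $P$ preserves the gradation of $C_2$.

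Finally, a label on $C_3$ is determined by the exponents along $C_2$, $C_3$ and $C_4$. The first two are determined by the label on $C_2$, and the third is given by the projections $P$.
\end{pf}

\begin{st}{Proposition}
Let $a^1,a^2,a^3$ be pairwise local statistical fields. If every product of $a^1$ and $a^2$ is local to $a^3$, then the three fields are multiply local.
\end{st}

\begin{pf}
By the Lemma, $W$ is a finite direct sum of subspaces that are homogeneous on both $C_3$ and $C_2$. Exchanging $z_1$ and $z_2$ turns $C_1,C_2,C_3$ into $C_3,C_2,C_1$. So this version of Lemma \ref{rigid} applies to each of the subspaces.

It shows that every element $f$ of such a subspace is elementary. It also shows that $f$ is determined by $M+1$ coefficients of $f/m$ along $C_1$, with $m$ and $M$ independent of $f$. As $f/m$ lies in a fixed lattice, each of these coefficients lies in a finite-dimensional space. Thus $W$ is finite-dimensional and consists of elementary series.

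The hypotheses are symmetric in the holomorphic and anti-holomorphic variables, so the same holds for $\bar W(F_{123})$. Hence $F_{123}\in W\otimes\bar W(F_{123})$ is elementary, and Proposition \ref{crit} applies.
\end{pf}

\section{Arbitrarily Many Fields}

\head{Summary}
In section \ref{cuts} we describe the slices of a product that is cut into two multiply local parts. In section \ref{induct} we glue these descriptions and prove the Locality Theorem.

\head{Conventions}
We have $r\geq4$, and every proper subfamily of $a^1,\dots,a^r$ is multiply local. We fix sets $H_{ij}$ of pole orders and a correlator $(F_\sigma)$.

\subsection{Cuts}\label{cuts}

We identify the spaces $W(F_\sigma)$ for all orders with a given initial segment.

\medskip
Let $I$ be a proper non-empty subset of $\{1,\dots,r\}$ with complement $J$. An order is {\bf adapted} to $I$ if $I$ precedes $J$. Let $\Delta_I^\alpha$ be the product of the $(z_i-z_j)^{\alpha_{ij}}$ over those pairs $i<j$ that lie in $I$ or lie in $J$. We let $\check\alpha_{ij}$ run through $H_{ij}$.

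\begin{st}{Lemma}
There is a graded space $W_I=\bigoplus_\alpha W_I^\alpha$ such that, for every adapted $\sigma$,
$$\iota_\sigma:W_I\to W(F_\sigma),\qquad(C^\alpha)\mapsto\sum_\alpha C^\alpha\,(\Delta_I^{-\alpha})_\sigma$$
is an isomorphism. Each $C^\alpha$ is a homogeneous vertex series in the $z_j$, $j\in J$, whose coefficients are vertex polynomials in the $z_i$, $i\in I$.
\end{st}

\begin{pf}
By Proposition \ref{crit}, the subfamilies $I$ and $J$ have numerators $c_I^\beta$ and $c_J^\gamma$ that satisfy (B). For adapted $\sigma$ we get
$$F_\sigma=\sum_\alpha B^\alpha\,(\Delta_I^{-\alpha})_\sigma(\bar\Delta_I^{-\bar\alpha})_\sigma,$$
where $\alpha=(\beta,\gamma)$ and $B^\alpha$ is a homogeneous part of $\pm\phi(c_I^\beta c_J^\gamma v)$. In $B^\alpha$ the exponent of each $z_j$, $j\in J$, is bounded.

We claim that for $i\in I$ the total degree in $z_i$ and the $z_j$, $j\in J$, is bounded too. If $I=\{i\}$, this degree is fixed. Otherwise the subfamily $J\cup\{i\}$ is multiply local, so the degrees that occur in $a^i(\vz_i)\prod_{j\in J}a^j(\vz_j)\,v$ form a bounded set. By Lemma \ref{indep} the same is true of $a^i(\vz_i)c_J^\gamma v$. Applying (B) for $c_I^\beta$ to the coefficients of $c_J^\gamma v$ proves the claim.

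Let $\Omega^\alpha$ be the set of holomorphic exponents that obey these bounds and have the total degree of $B^\alpha$. It has only finitely many elements of any given degree in the variables $z_j$, $j\in J$. So the formula for $\iota_\sigma$ defines a continuous map on $\bigoplus_\alpha\K^{\Omega^\alpha}$, which is injective by Lemma \ref{indep}. The same holds for the anti-holomorphic variables. Now apply Lemma \ref{slices} to $\sum_\alpha B^\alpha$.
\end{pf}

\subsection{Proof of the Locality Theorem}\label{induct}

We pass from three fields to $r$ fields by induction.

\begin{st}{Proposition}
If $r\ge4$ and all proper subfamilies of $a^1,\dots,a^r$ are multiply local, then so is the whole family.
\end{st}

\begin{pf}
Let $\tau$ arise from $\sigma$ by exchanging neighbours $i,j$. Choose $I$ such that both orders are adapted to it. We obtain an isomorphism $\iota_\tau\iota_\sigma^{-1}:W(F_\sigma)\to W(F_\tau)$, and a gradation of both spaces by $\alpha_{ij}$. Neither depends on $I$. Indeed, row by row, the first replaces one expansion of an elementary function of $z_i,z_j$ by the other, and the second sorts by the exponent of $z_i-z_j$ modulo $\Z$.

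A Coxeter relation of the symmetric group involves at most two of the $r-1\ge3$ simple transpositions. So the orders that occur in it are all adapted to one $I$, and our isomorphisms satisfy the relation. They therefore identify all spaces $W(F_\sigma)$ with one space $W$. We write $f_\sigma$ for the series that represents $f\in W$.

The gradation of $W$ by $\alpha_{ij}$ does not depend on the order in which $i,j$ are neighbours. Any two such orders are joined by steps of three kinds: exchange $i$ and $j$, exchange two other neighbours, or move the block $ij$ past a neighbour. Since $r\geq4$, both ends of a step are adapted to a set $I$ that does not separate $i$ from $j$. So both gradations come from $W_I$.

For any two pairs $\{i,j\}$ and $\{k,l\}$ there is a set $I$ that separates neither. Take their union if they meet, and take $\{i,j\}$ otherwise. Hence all these gradations commute, and $W=\bigoplus W^\alpha$, where $\check\alpha$ runs through $\prod_{i<j}H_{ij}$.

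Let $f\in W^\alpha$. For $\sigma$ adapted to $I$, the series $f_\sigma\Delta^\alpha_\sigma$ is the product of an element of $W_I$ and the powers of those differences that join $I$ to $J$. This product is the same for all adapted $\sigma$. So $q=f_\sigma\Delta_\sigma^\alpha$ is independent of $\sigma$. Putting $i$ last shows that the exponents of $z_i$ in $q$ lie in a bounded set that depends only on $a^i(\vz)v$. As $q$ is homogeneous of a fixed degree, it lies in a fixed finite-dimensional space of vertex polynomials.

Thus $W(F_\sigma)$ is finite-dimensional and consists of elementary series. By symmetry so does $\bar W(F_\sigma)$, and Proposition \ref{crit} applies.
\end{pf}

\noindent{\it Proof of the Locality Theorem.}
The implication (ii)$\Rightarrow$(i) follows from the Proposition by induction, and its converse is trivial. The implication (iii)$\Rightarrow$(ii) is Proposition \ref{conv}. The implication (ii)$\Rightarrow$(iii) is Rosellen's version of Dong's lemma \cite[2.6.5]{R1}, \cite[\S4]{R2}: if $a,b,c$ are multiply local and $a,b$ are local, then each product of $a$ and $b$ is local to $c$. The pole orders and the bound (B) come from Proposition \ref{crit}.\hfill$\Box$

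\section{OPE-Algebras}

\head{Summary}
In section \ref{assoc} we show that the fields of an OPE-algebra are closed under products. In section \ref{mainpf} we deduce the Main Theorem. In section \ref{exist} we sharpen the existence theorem.

\head{Conventions}
We use the following facts about an arbitrary OPE-algebra, from \cite[3.2.1]{R1} and \cite[\S\S2,\,3,\,5]{R2}. Its fields are statistical, $Y(1)$ is the identity field, and $T$ and $\bar T$ commute. With $\vw\check T=wT+\bar w\bar T$, translation covariance reads $a(\vx+\vw)e^{\vw\check T}=e^{\vw\check T}a(\vx)$. Skew-symmetry holds: $a(\vw)b=\pm e^{\vw\check T}b(-\vw)a$, where $(-\vw)^{\vn}=(-1)^{n-\bar n}\vw^{\vn}$.

\subsection{The Associativity Formula}\label{assoc}

We compute the products of fields without assuming multiple locality.

\begin{st}{Proposition}
In any OPE-algebra, $(a_{(\vn)}b)(\vw)=a(\vw)_{(\vn)}b(\vw)$ for all states $a,b$ and all $\vn$.
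\end{st}

\begin{pf}
Let $v$ be a state. Skew-symmetry and translation covariance give
$$a(\vx+\vw)b(\vw)v=\pm e^{\vw\check T}a(\vx)v(-\vw)b,\qquad
(a(\vx)b)(\vw)v=\pm e^{\vw\check T}v(-\vw)a(\vx)b.$$
Since $a$ and $v$ are local, there are finitely many vertex series $d^k(\vx,\vw)$ such that the right-hand sides are
$$\sum_kd^k\,(\vx+\vw)^{-\check k}\qquad\text{and}\qquad\sum_kd^k\,(\vw+\vx)^{-\check k}.$$
Here each binomial is expanded in its second summand.

Apply a linear form and take a homogeneous part. The two left-hand sides become the expansions, in $\vw$ and in $\vx$, of one elementary function $G$ built from $x$, $w$, $x+w$ and their conjugates. By \eqref{ope} for $a$ and $b$, the first is also the expansion in $\vw$ of the corresponding part of $\sum_{\vh}\vx^{-\vh}c^h(\vx+\vw,\vw)v$. This part is elementary, so it equals $G$ by Lemma \ref{indep}. Expanding it in $\vx$ yields
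$$(a(\vx)b)(\vw)v=\sum_{\vh}\vx^{-\vh}c^h(\vw+\vx,\vw)v.$$
Now compare with \eqref{prod}.
\end{pf}

\subsection{Proof of the Main Theorem}\label{mainpf}

We combine the associativity formula with the Locality Theorem.

\medskip
\begin{pf}
By Proposition \ref{assoc}, the space $Y(V)$ is closed under products and $Y$ respects them. The map $Y$ is injective, because $a$ is the constant term of $a(\vz)1$, and it takes $1$ to the identity field. So $Y:V\to Y(V)$ is an isomorphism.

Since $Y(V)$ is closed under products and consists of pairwise local statistical fields, it satisfies condition (iii) of the Locality Theorem. Hence it is multiply local, and each $H_{ij}$ can be taken to be a fixed set of pole orders of the pair $a^i,a^j$. The bound (B) with $v=1$ and $A=\{0\}$ shows that each $c^\alpha1$ is a power series. Thus $V$ is uniformly local.
\end{pf}

By \cite[\S8, Corollary]{R2}, a uniformly local OPE-algebra is a module over itself, in the sense defined there. We obtain the following.

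\begin{st}{Corollary}
Every OPE-algebra is a module over itself.
\end{st}

\subsection{The Existence Theorem}\label{exist}

We characterize the sets of fields that generate an OPE-algebra.

\begin{st}{Existence Theorem}
Let $V$ be a vector space with an even vector $1$ and even operators $T,\bar T$ that annihilate $1$. Let $\cS$ be a set of pairwise local, statistical, creative, translation covariant fields whose modes generate $V$ from $1$. There is an OPE-algebra structure on $V$ with identity $1$ whose fields include $\cS$ if and only if the products of any two fields of $\cS$ are local to every field of $\cS$. This structure is then unique.
\end{st}

\begin{pf}
The condition is necessary by Proposition \ref{assoc}. If it holds, then $\cS$ is multiply local by the Locality Theorem. Rosellen's existence theorem \cite[3.2.4]{R1}, \cite[\S4]{R2} asserts existence and uniqueness for exactly these data, under the assumption that $\cS$ is multiply local.
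\end{pf}

\appendix
\section{Bibliographical Notes}\label{biblio}

\head{Section 1}
OPE-algebras were defined by Kapustin and Orlov \cite{KO}. Products of non-holomorphic fields and multiple locality are due to Rosellen \cite{R1}, and uniform locality is from \cite[\S4]{R2}. The two open questions appear in \cite[1.5]{R1}, and the isomorphism theorem for multiply local OPE-algebras is \cite[3.2.1]{R1}. The closest earlier result on multiple locality is \cite[2.6.8]{R1}. It covers families in which every pair, with at most one exception, has at most one pole order. For vertex algebras, the corresponding facts about products of local fields go back to Li \cite{Li}.

There are also analytic approaches to non-chiral theories. Huang and Kong \cite{HK} include all $n$-point functions in their axioms. They remark that models with braid group representations of higher dimension do not seem to satisfy the axioms of \cite{KO}. Moriwaki \cite[Theorem 3.9]{Mo} derives convergence and consistency of all $n$-point functions of a full vertex operator algebra from local $C_1$-cofiniteness. His locality axiom allows more general functions than \eqref{ope}, while we assume no gradation, conformal vector or cofiniteness. Neither his theorem nor ours contains the other.

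\head{Section 2}
Lemma \ref{indep} is due to Kapustin and Orlov for $r=2$ (see \cite[2.5.3]{R1}) and to Rosellen in general \cite[\S8]{R2}. Using it to control the supports of numerators is an idea that \cite{R1} credits to Orlov. Lemma \ref{slices} is standard linear algebra.

\head{Section 3}
Splitting a correlator into holomorphic and anti-holomorphic blocks, and testing consistency on five points, are familiar from Moore and Seiberg \cite{MS}. The graph of $\pi$ is a formal version of Schwarz reflection in a circle. We have not seen it used before to compare formal expansions.

\head{Section 4}
The gluing argument is the usual coherence argument based on the Coxeter presentation of the symmetric group.

\head{Section 5}
The first paragraph of the proof of Proposition \ref{assoc} is Rosellen's derivation of duality from locality \cite[\S6]{R2}. In \cite{R1,R2} the associativity formula itself is obtained only under additional locality hypotheses.

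\end{document}
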